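\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\clos}{\overline{\map_c(S)}}

\title{A Short Proof of the Combination Theorem for Subgroups of Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbott, Hoganson, Loving, Patel, and Skipper used multipush maps to embed $\star$-products of indicable groups in mapping class groups. We give a short proof of their theorem. The $\star$-product of $G_1,\dots,G_n$ is a subgroup of $G_1\times\dots\times G_n\times F_n$, so it can be realized on disjoint subsurfaces. Combined with a shift map and a computation in homology, this gives continuum many non-conjugate embeddings of intrinsically infinite type, under weaker hypotheses than those previously used to obtain countably many.
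\end{abstract}

\maketitle

\section{Introduction}

Which groups occur inside the mapping class group $\map(S)$ of an infinite-type surface, and in how many ways? The classical sources of subgroups are subsurfaces and hyperbolic isometries. Abbott, Hoganson, Loving, Patel, and Skipper \cite{AHLPS} developed a third source from shift maps, which generalize the handle shifts of Patel and Vlamis \cite{PV}. Their two main results concern \emph{indicable} groups, meaning groups that surject onto $\Z$. One embeds a single such group in many ways, and the other combines several of them. Our purpose is to give a short proof of the combination theorem. We prove both results, in stronger forms.

In the statements, $D_\Pi$ is a bi-infinite strip carrying a row of copies of a surface $\Pi$, and $S_\Gamma(\Pi)$ is a surface modeled on a graph $\Gamma$ with a copy of $\Pi$ at each vertex. Section~\ref{sec:prelim} has the definitions. We write $\map_c(S)$ for the compactly supported subgroup.

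\begin{theorem}\label{thm:indicable}
Let $\Pi$ be a surface with one boundary component, let $G\le\map(\Pi)$ be indicable, and let $S$ contain a properly embedded copy of $D_\Pi$. There are continuum many embeddings $G\to\map(S)$ whose images are pairwise non-conjugate and have the following properties.
\begin{enumerate}
\item No nontrivial element of an image is compactly supported or is represented by an isometry of a hyperbolic metric on $S$.
\item If the strip joins two distinct ends of $S$, or if $\Pi$ is noncompact, then no image is contained in $\clos$.
\end{enumerate}
When $G=\map(\Pi)$, none of these embeddings is induced by an embedding of $\Pi$ into $S$.
\end{theorem}

Some hypothesis is needed in (2), since $\clos=\map(S)$ for the Loch Ness monster surface \cite{PV}.

The combination theorem concerns the \emph{$\star$-product}
\[
(G_1,H_1)\star\dots\star(G_n,H_n)=G_1*\dots*G_n\,/\,\langle\!\langle\,[G_i,H_j]: i\ne j\,\rangle\!\rangle .
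\]

\begin{theorem}\label{thm:main}
For $i=1,\dots,n$, let $S_i$ be a surface with one boundary component, let $G_i\le\map(S_i)$, and let $H_i$ be the kernel of a surjection $f_i\colon G_i\to\Z$. Let $\Pi$ be the connected sum of the $S_i$ with $n-1$ boundary components capped off. Then $P=(G_1,H_1)\star\dots\star(G_n,H_n)$ is indicable, and the following hold.
\begin{enumerate}
\item[(a)] Let $\Gamma$ be a connected graph with a cycle or with at least four vertices, for instance any Schreier graph. Then $P$ embeds in $\map(S)$ for $S=S_\Gamma(\Pi)$, and for every edited surface $S=S_\Gamma(\Pi)\,\#_v\,\Omega_v$.
\item[(b)] If $S$ is any surface containing a properly embedded $D_\Pi$, then there are continuum many embeddings $P\to\map(S)$ whose images are pairwise non-conjugate and satisfy \textup{(1)} and \textup{(2)}.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem~1.2]{AHLPS}. Part (b) contains its detailed form \cite[Theorem~6.3]{AHLPS}, and Theorem~\ref{thm:indicable} contains \cite[Theorems~1.1 and~5.2]{AHLPS}. These last three results give countably many embeddings, for $S$ in a class $\mathcal C(\Pi)$ of surfaces in which a copy of $D_\Pi$ joins two distinct ends. They also assume that the input surfaces are ``distinguished,'' and they restrict the genus or the ends of $S\setminus D_\Pi$. We need neither assumption, and in (b) the surface need not come from a graph.

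The proof in \cite{AHLPS} chooses presentations with exponent sum zero and multiplies the generators by multipush maps. It shows by a covering argument that the multipushes generate a free group, and then finds the kernel by induction on normal forms. We replace all of these steps by the observation that
\[
P\le G_1\times\dots\times G_n\times F_n ,
\]
where $F_n$ is the free group of rank $n$. The free group therefore does not have to move the surfaces $S_i$. It can be generated by products of Dehn twists in another part of $S$, and this proves (a). The same argument places $P$ in the mapping class group of four copies of $\Pi$ joined together, which reduces (b) to Theorem~\ref{thm:indicable}. Our embeddings differ from those of \cite{AHLPS}, and we neither use nor reprove their theorem on the freeness of multipushes.

Several ingredients come from earlier work. The formula $g\mapsto\bar g h^{f(g)}$ behind Theorem~\ref{thm:indicable} is due to Bestvina, as recorded in \cite[Section~5]{AHLPS}. Leaving copies of $\Pi$ out of a shift to change the conjugacy class is an idea of \cite[Section~3.2]{AHLPS}. Here we permute the omitted copies and detect the permutation by eigenvalues. The displayed inclusion is an elementary subdirect product argument (see \cite{BM} for that subject). It is suggested by the computations in the proof of \cite[Theorem~6.3]{AHLPS}, and the case $G_i=\Z\times H_i$ is essentially \cite[Example~6.4]{AHLPS}.

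\subsection*{Outline}
Section~\ref{sec:prelim} collects standard facts and definitions. Section~\ref{sec:indicable} proves Theorem~\ref{thm:indicable}, and Section~\ref{sec:combo} proves Theorem~\ref{thm:main}. The proof of part (a) does not use shift maps or Section~\ref{sec:indicable}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping class groups}
Surfaces are connected and orientable and, apart from strips, have compact boundary. Homeomorphisms preserve orientation, and homeomorphisms and isotopies fix the boundary pointwise. Hyperbolic metrics are complete with geodesic boundary.

A \emph{piece} is a surface with one boundary component that is not a disk. Its fundamental group is free and nontrivial. A piece \emph{in} $S$ is always a closed subset of the interior of $S$. A \emph{handle} is a one-holed torus. The \emph{boundary sum} of $m$ pieces is obtained by gluing them into the holes of a disk with $m$ holes. For example, the surface $\Pi$ of Theorem~\ref{thm:main} is the boundary sum of the $S_i$. By van Kampen's theorem, a subsurface is $\pi_1$-injective if none of its boundary curves bounds a disk.

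A homeomorphism of a surface with nonempty compact boundary that is homotopic to the identity relative to the boundary is isotopic to the identity \cite[Section~6]{Ep}; see also \cite{CC}. A piece $R$ is aspherical and has connected boundary, so it follows that
\begin{equation}\label{eq:faithful}
\map(R)\text{ acts faithfully on }\pi_1(R,p)\text{ for }p\in\partial R .
\end{equation}

The next two lemmas are standard in finite type; for the first, see \cite{PR} or \cite[Theorem~3.18]{FM}. We include proofs that apply to all surfaces.

\begin{lemma}\label{lem:restrict}
Let $R$ be a piece in $S$. Let $X\subset S\setminus\operatorname{int}R$ be a $\pi_1$-injective subsurface that contains $\partial R$ and has nonabelian fundamental group. Suppose that a homeomorphism $\phi$ of $S$ preserves $R$ and fixes $X$ pointwise. If $\phi$ is trivial in $\map(S)$, then $\phi|_R$ is trivial in $\map(R)$.
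\end{lemma}

\begin{proof}
Take $p\in\partial R$. The map $\phi$ acts on $\pi_1(S,p)$ as conjugation by an element that centralizes $\pi_1(X,p)$. Nontrivial elements of $\pi_1(S,p)$ have abelian centralizers, so this element is trivial. Neither side of $\partial R$ is a disk, so $\pi_1(R,p)\le\pi_1(S,p)$. Now apply \eqref{eq:faithful}.
\end{proof}

\begin{lemma}\label{lem:free}
If $R$ is a handle or a boundary sum of three pieces, then $\map(R)$ contains $F_n$ for every $n$.
\end{lemma}

\begin{proof}
In the first case let $Y=R$. In the second let $Y$ be the complement of the three pieces, a thrice-punctured disk. Then $Y$ has finite type and contains two curves with geometric intersection number $2$. The Dehn twists about any two such curves generate a copy of $F_2$ in $\map(Y)$ \cite{Is}, \cite[Theorem~3.14]{FM}. By \eqref{eq:faithful}, this group acts faithfully on $\pi_1(Y,p)\le\pi_1(R,p)$, where $p\in\partial R$. So the twists also generate $F_2$ in $\map(R)$, and $F_2$ contains $F_n$.
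\end{proof}

\subsection{Shift maps}
We follow \cite{AHLPS}. Given a piece $\Pi$, form $D_\Pi$ from $\R\times[-1,1]$ by replacing the disk of radius $\frac14$ about each point $(j,0)$, $j\in\Z$, with a copy of $\Pi$. The \emph{shift} is the translation $(x,y)\mapsto(x+1,y)$, tapered to the identity near the boundary. It takes each copy of $\Pi$ to the next by the given identifications. When $D_\Pi$ is properly embedded in $S$, we extend the shift by the identity. A \emph{finite shift} is defined in the same way on an annulus, and permutes finitely many copies of $\Pi$ cyclically.

Suppose that $R$ is the boundary sum of $m$ copies of $\Pi$. Encircling the copies in $D_\Pi$ in consecutive groups of $m$ shows that
\begin{equation}\label{eq:group}
D_R\cong D_\Pi ,
\end{equation}
with the shift of $D_R$ corresponding to the $m$th power of the shift of $D_\Pi$. In particular, a compact piece is a boundary sum of handles, so its shift is a positive power of a \emph{handle shift}, the shift for which $\Pi$ is a handle.

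We use two facts about $\clos$, the closure being taken in the compact-open topology. It fixes every end of $S$. It also contains no nonzero power of a handle shift whose strip joins two distinct ends, because there is a homomorphism from the pure mapping class group to $\Z$ that vanishes on $\clos$ but not on that handle shift \cite[Proposition~3.3]{APV}.

\subsection{Surfaces from graphs}
Let $\Gamma$ be a connected, locally finite graph, with loops and multiple edges allowed. Take a $d$-holed sphere for each vertex of valence $d$, and join these spheres by one annulus for each edge. Replacing a disk in each sphere with a copy of $\Pi$ gives $S_\Gamma(\Pi)$. This construction from \cite{AHLPS} follows Allcock \cite{All}. The \emph{edited surface} $S_\Gamma(\Pi)\,\#_v\,\Omega_v$ is obtained by taking the connected sum with a surface $\Omega_v$ at each vertex $v$, away from the copies of $\Pi$. Only finitely many $\Omega_v$ may have boundary.

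A Schreier graph on $n\ge1$ generators is connected and $2n$-regular. It therefore has a cycle or has infinitely many vertices.

\section{Indicable groups}\label{sec:indicable}

Let $\Pi$, $G$, and $S$ be as in Theorem~\ref{thm:indicable}, and fix a surjection $f\colon G\to\Z$. Since $\map(\Pi)$ is nontrivial, $\Pi$ is a piece. Cut $D_\Pi$ along the curve $y=-\frac12\cos\pi x$, which passes alternately below and above the copies of $\Pi$. This gives two strips $D^+$ and $D^-$, each a copy of $D_\Pi$ joining the same ends of $S$ as the original.

Let $\Pi_j$, $j\in\Z$, be the copies of $\Pi$ in $D^+$, and let $h$ be the shift of $D^+$. For $g\in G$, let $\bar g$ act as $g$ on every $\Pi_j$ and as the identity elsewhere.

In the right half of $D^-$, choose disjoint segments of the strip, one for each prime $p$, with the $p$th segment containing exactly $p$ copies of $\Pi$. Let $\sigma_p$ be a finite shift supported in that segment and permuting its $p$ copies cyclically. For a set $Q$ of primes, put $\sigma_Q=\prod_{p\in Q}\sigma_p$. The maps $\bar g$, $h$, and $\sigma_Q$ commute with one another, so
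\[
\rho_Q\colon G\to\map(S),\qquad \rho_Q(g)=\bar g\,(h\sigma_Q)^{f(g)},
\]
is a homomorphism. These homomorphisms are the required embeddings.

Homology will have complex coefficients. Let $W^\pm$ be the direct sum of the groups $H_1(\Pi)\neq0$ over all copies of $\Pi$ in $D^\pm$, and let $W=W^+\oplus W^-$.

\begin{lemma}\label{lem:homology}
The natural map $W\to H_1(S)$ is injective, and $\rho_Q(G)$ acts trivially on $H_1(S)/W$.
\end{lemma}

\begin{proof}
Collapse each copy of $\Pi$ to a point. The result is a noncompact surface $\hat S$, homotopy equivalent to $S$ with a cone attached along each copy. The Mayer--Vietoris sequence reads
\[
0=H_2(\hat S)\to W\to H_1(S)\to H_1(\hat S).
\]
Each $\rho_Q(g)$ descends to a homeomorphism of $\hat S$ supported in the image of $D_\Pi$. That image is an ordinary strip $\R\times[-1,1]$, so this homeomorphism is homotopic to the identity by a straight-line homotopy.
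\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indicable}]
Fix $t\in G$ with $f(t)=1$. Note that two consecutive copies of $\Pi$ in either strip, together with a curve surrounding both, cobound a $\pi_1$-injective pair of pants.

\smallskip
\emph{Injectivity and property \textup{(1)}.}
Suppose that $\rho_Q(g)$ is represented by a compactly supported homeomorphism $\phi$, for example the identity. For large $j$, the map $\phi$ fixes pointwise both $\Pi_j$ and the pair of pants $X$ between $\Pi_j$ and $\Pi_{j+1}$. Since $\rho_Q(g)$ takes $H_1(\Pi_j)$ onto $H_1(\Pi_{j+f(g)})$, Lemma~\ref{lem:homology} forces $f(g)=0$. Then $\phi^{-1}\bar g$ is trivial in $\map(S)$, fixes $X$ pointwise, and restricts to $g$ on $\Pi_j$. By Lemma~\ref{lem:restrict}, $g=1$.

Suppose next that $\rho_Q(g)$ is represented by an isometry. Since $\rho_Q(g)$ fixes pointwise a $\pi_1$-injective pair of pants in the left half of $D^-$, some lift of the isometry commutes with a nonabelian group of deck transformations. Nontrivial elements of $\mathrm{PSL}_2(\R)$ have abelian centralizers. So the lift is trivial, and $g=1$.

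\smallskip
\emph{Non-conjugacy.}
For a subgroup $L\le\map(S)$, let $\Lambda(L)$ be the set of scalars $\lambda\ne1$ by which elements of $L$ act on $L$-invariant lines in $H_1(S)$. This set depends only on the conjugacy class of $L$. We show that for $L=\rho_Q(G)$ the orders of the elements of $\Lambda(L)$ are exactly the primes in $Q$.

Let $v$ span an $L$-invariant line on which some element acts by $\lambda\ne1$. By Lemma~\ref{lem:homology}, $(\lambda-1)v\in W$, so $v\in W$. The element $\rho_Q(t)$ preserves $W^+$ and $W^-$. It has no eigenvector in $W^+$, because it shifts the summands $H_1(\Pi_j)$. Hence $v\in W^-$. On $W^-$, the group $L$ acts through the powers of $\sigma_Q$. Moreover, $W^-$ is a direct sum of invariant subspaces, on each of which $\sigma_Q$ is trivial or has order $p\in Q$. Thus the order of $\lambda$ lies in $Q$.

Conversely, let $p\in Q$ and let $\zeta$ be a primitive $p$th root of unity. Take a nonzero class $u$ in one of the copies of $\Pi$ moved by $\sigma_p$. Then $\sum_{i=0}^{p-1}\zeta^{-i}\sigma_p^i(u)$ spans an $L$-invariant line on which $\rho_Q(t)$ acts by $\zeta$. So the continuum many sets $Q$ give pairwise non-conjugate images.

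\smallskip
\emph{Property \textup{(2)}.}
If $\Pi$ is noncompact, then $\rho_Q(t)$ takes the ends of $\Pi_0$ to those of $\Pi_1$, so it is not in $\clos$. If $\Pi$ is compact, then $\bar t$ and $\sigma_Q$ are locally finite products of compactly supported maps, so they lie in $\clos$. In this case $h$ is a positive power of a handle shift joining distinct ends, so $h\notin\clos$. Again $\rho_Q(t)\notin\clos$.

\smallskip
Finally, let $G=\map(\Pi)$. This group is infinite, so $\pi_1(\Pi)$ is a nonabelian free group by \eqref{eq:faithful}. The Dehn twist about $\partial\Pi$ acts on it as conjugation by the boundary loop, and is therefore nontrivial. A homomorphism induced by an embedding of $\Pi$ into $S$ sends this twist to a compactly supported class. By (1), $\rho_Q$ does not.
\end{proof}

\section{The combination theorem}\label{sec:combo}

We keep the notation of Theorem~\ref{thm:main}. All of the algebra is in the following lemma.

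\begin{lemma}\label{lem:product}
The group $P$ is indicable and embeds in $G_1\times\dots\times G_n\times F_n$.
\end{lemma}

\begin{proof}
Killing the factors other than $G_i$ defines a retraction $r_i\colon P\to G_i$. In particular, $f_1\circ r_1$ maps $P$ onto $\Z$. Each $H_i$ is normal in $P$, since it is normalized by $G_i$ and centralized by the other factors. So $N=H_1\cdots H_n$ is a normal subgroup. Killing it makes the defining relations of $P$ redundant, and therefore
\[
P/N=(G_1/H_1)*\dots*(G_n/H_n)\cong F_n .
\]
Consider the homomorphism $x\mapsto(r_1(x),\dots,r_n(x),xN)$. An element $x$ of its kernel lies in $N$, so $x=a_1\cdots a_n$ with $a_i\in H_i$. Then $a_i=r_i(x)=1$ for every $i$, and $x=1$.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Suppose that $S$ contains $\Pi$ and, disjoint from it, a piece $S_0$ that is a handle or a boundary sum of three pieces. Then $P$ embeds in $\map(S)$.
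\end{proposition}

\begin{proof}
The surfaces $S_0,S_1,\dots,S_n$ are disjoint pieces in $S$. If $n=1$, then $P=G_1$, and Lemma~\ref{lem:restrict} applies with $R=S_1$ and $X=S\setminus\operatorname{int}S_1\supset S_0$.

If $n\ge2$, let $X$ be the complement of the interiors of all these pieces. It is connected and $\pi_1$-injective. Its fundamental group is nonabelian because it has at least three boundary components. By Lemma~\ref{lem:restrict}, applied to each piece in turn, extension by the identity gives an injection
\[
\map(S_1)\times\dots\times\map(S_n)\times\map(S_0)\to\map(S).
\]
The group on the left contains $P$ by Lemmas~\ref{lem:free} and~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Indicability is part of Lemma~\ref{lem:product}.

(a) If $\Gamma$ has a cycle, take a curve that follows the cycle and avoids the copies of $\Pi$. It meets the core of one of the edge annuli exactly once, and a regular neighborhood of these two curves is a handle disjoint from every copy of $\Pi$. If $\Gamma$ has at least four vertices, join three copies of $\Pi$ by two disjoint arcs that avoid a fourth copy. A regular neighborhood of the result is a boundary sum of three pieces. In both cases Proposition~\ref{prop:disjoint} applies, whether or not the surface has been edited.

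(b) Let $R$ be the boundary sum of four copies of $\Pi$. Proposition~\ref{prop:disjoint} shows that $P$ is an indicable subgroup of $\map(R)$. By \eqref{eq:group}, the given copy of $D_\Pi$ in $S$ is also a copy of $D_R$, and $R$ is compact exactly when $\Pi$ is. Apply Theorem~\ref{thm:indicable} to $P\le\map(R)$.
\end{proof}

\end{document}
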